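# Existence of dual-mode antispirals and their transition to antispirals under time-delayed feedback

Claude

*Autonomous unpublished manuscript*

Dual-mode antispirals, which are inwardly propagating spiral waves with a stationary Turing pattern in the core, are proved to exist in a FitzHugh–Nagumo model with time-delayed feedback. We work on a large zero-flux disk of radius $L$ near a Turing–Hopf point and make no expansion in the delay. The waves are exact rotating solutions with a concentric core of amplitude proportional to $(L\ln L)^{-1/2}$. They exist in a window of feedback intensities determined by two Schrödinger eigenvalues. At one end of the window the core vanishes, and beyond it no dual-mode rotating wave lies near the pure antispiral. The same threshold governs the growth of core modes of every even angular order.

**Keywords:** dual-mode antispiral, Turing–Hopf point, delayed feedback

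**PACS:** 47.54.-r, 82.40.Ck, 02.30.Ks

## 1. Introduction

Reaction–diffusion media support both stationary Turing patterns and oscillatory waves.$^{[1]}$ Near the onset of oscillation the crests of a spiral may travel toward its centre, and the wave is then called an antispiral.$^{[2,3]}$ Time-delayed feedback$^{[4]}$ is a natural way to shift the balance between these patterns, because it acts on oscillations and vanishes on every stationary state.

Near a Turing–Hopf point the two patterns can coexist in one structure. Spirals with a stationary core have been observed in a chemical reaction.$^{[5]}$ Meron and co-workers explained that a second mode can grow where the oscillation amplitude vanishes while being damped elsewhere,$^{[6,7]}$ and striped cores were studied later.$^{[8]}$ He, Liu, Fan and Dong$^{[9]}$ expanded a delayed FitzHugh–Nagumo model to first order in the delay. They found numerically that feedback turns Turing patterns into dual-mode antispirals and then into ordinary antispirals. These theoretical studies rest on simulations and formal expansions.

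Rigorous work covers the two ingredients separately. Spirals have been constructed near a Hopf point$^{[10]}$ and in Ginzburg–Landau equations on a disk.$^{[11-13]}$ Localized stationary patterns have been constructed in a prescribed heterogeneity.$^{[14]}$ Turing–Hopf normal forms with delay are known on a fixed disk,$^{[15]}$ but they couple a few Bessel modes and do not describe confinement to a core. To our knowledge, no spiral that confines a Turing pattern has been proved to exist, with or without delay.

In this paper we construct such waves in the model of Ref. [9], find their shape and amplitude, and locate the feedback intensity at which they become ordinary antispirals. The number of nearly critical Turing modes cannot be truncated, and their amplitude is focused at the centre. A logarithmic effect of this focusing is known from the formal theory of concentric convection rolls.$^{[16]}$ Here it reduces the cubic term to a boundary condition, which makes the limit problem solvable.

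## 2. Model

We consider

$$u_t=u-u^3-v+D_u\nabla^2u+g_u\,(u(t-\tau)-u),\tag{1}$$

$$v_t=\varepsilon u-\beta v+D_v\nabla^2v+g_v\,(v(t-\tau)-v)\tag{2}$$

on the disk $r<L$ with zero-flux boundary. This is the model of Ref. [9] with $a_0=0$ and $\beta=\varepsilon a_1$. The constants $\varepsilon,\beta,D_u,D_v,\tau$ are positive, and we assume $g_v>-\beta/2$.

On a mode proportional to $e^{\lambda t}$ with $-\nabla^2=\kappa$, Eq. (2) gives $v=\varepsilon u/Q$, and the linear part of Eq. (1) becomes $Wu=0$, where

$$\begin{aligned}Q(\lambda,\kappa)&=\lambda+\beta+D_v\kappa+g_v(1-e^{-\lambda\tau}),\\ W(\lambda,\kappa)&=\lambda-1+D_u\kappa+g_u(1-e^{-\lambda\tau})+\varepsilon/Q.\end{aligned}\tag{3}$$

Near the imaginary $\lambda$ axis, $\operatorname{Re}Q$ has a positive lower bound. If $k_*>0$ solves $(\beta+D_vk_*^2)^2=\varepsilon D_v/D_u$, then

$$W(0,k^2)=W_*+\frac{D_uD_v(k^2-k_*^2)^2}{\beta+D_vk^2},\qquad W_*=2\sqrt{\frac{\varepsilon D_u}{D_v}}-\frac{\beta D_u}{D_v}-1.\tag{4}$$

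We call a parameter set a *Turing–Hopf point* if three conditions hold.

1. $W_*=0$. We then write $k_c$ for $k_*$.
2. $W(i\omega_0,0)=0$ for some $\omega_0>0$, and $W(in\omega_0,\kappa)\ne0$ for all other pairs with integer $n\ge1$ and $\kappa\ge0$.
3. The numbers $z=W_\lambda(i\omega_0,0)$, $d=W_\kappa(i\omega_0,0)$ and $z_T=W_\lambda(0,k_c^2)$ satisfy $\operatorname{Re}z>0$, $\operatorname{Im}d>0$ and $z_T>0$.

The angle $\arg d$ is the *twist*, and $\operatorname{Im}d>0$ is the usual antispiral criterion$^{[3]}$ in this notation. We also put $D=4D_uD_vk_c^2/(\beta+D_vk_c^2)$.

Let $L\to\infty$ through the radii with $J_1(k_cL)=0$, which are about half a Turing wavelength apart. The parameters may differ from the Turing–Hopf point by $O(L^{-2})$. Since $\operatorname{Re}z\neq0$, the equation $\operatorname{Im}W(i\omega,0)=0$ has a unique root $\omega_L$ near $\omega_0$. We assume

$$-L^2W_*\to\sigma,\qquad -L^2W(i\omega_L,0)\to\mu.\tag{5}$$

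Thus $\sigma$ and $\mu$ measure the distances beyond the Turing and Hopf thresholds. By Eq. (4), feedback changes only $\mu$, while $\sigma$ can be set through $D_u$.

Two explicit families of Turing–Hopf points will be useful. Take $\beta=1$, $\varepsilon>1$ and $D_u/D_v=(\sqrt\varepsilon-\sqrt{\varepsilon-1})^2$, so that $W_*=0$. Put $\omega_0=\sqrt{\varepsilon-p^2}$ and choose either

- **(A)** $p=1$, $g_u=g_v=0$ and any $\tau$; or
- **(B)** small $p>0$, $g_u=-g_v=(1-p)/2$ and $\tau=\pi/\omega_0$.

In both cases $Q(in\omega_0,\kappa)=y+in\omega_0$, with real $y\ge p+D_v\kappa$ and equality for $n=1$. Hence

$$\operatorname{Im}W=n\omega_0\left[1-\varepsilon/(y^2+n^2\omega_0^2)\right]$$

vanishes only at $(n,\kappa)=(1,0)$, where $\operatorname{Re}W=0$ too. With $\zeta=(\omega_0+ip)^2/\varepsilon$, we have

$$d=D_u+\zeta D_v,\qquad z=1+\zeta-g_u\tau(1-\zeta),\qquad z_T=1+g_u\tau-(1+g_v\tau)D_u/D_v,$$

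so condition 3 holds. Both $\arg d$ and $\arg z$ tend to zero as $\varepsilon\to\infty$ in (A), and as $p\to0$ in (B). Half-period feedback therefore makes the twist arbitrarily small for any $\varepsilon>1$, including the value $\varepsilon=2$ of Ref. [9].

In (B), a given $\mu$ is obtained by lowering $g_u$ by $\mu/(2L^2)$. In (A), gains of order $L^{-2}$ change $W(i\omega_0,0)$ by $\delta W=(g_u+\zeta g_v)(1-e^{-i\omega_0\tau})$ to leading order. Then $\mu=-\lim L^2\operatorname{Re}(\bar z\,\delta W)/\operatorname{Re}z$, that is,

$$\mu=\lim L^2\left[(g_v-g_u)\frac{\sin\omega_0\tau}{\omega_0}-(g_v+g_u)(1-\cos\omega_0\tau)\right].\tag{6}$$

To first order in $\tau$ this agrees with Ref. [9]. However, the equivalence proposed there between long delay with weak feedback and short delay with strong feedback fails. For $\varepsilon=2$, the coefficient of $g_v$ changes sign at $\tau=\pi/2$.

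## 3. Two-dimensional patterns

A rotating wave has the form $u=U(r,\vartheta)$ with $\vartheta=\omega t-\varphi$. Let $\mathcal W$ multiply each Neumann eigenfunction with harmonic $e^{in\vartheta}$ and eigenvalue $\kappa$ by $W(in\omega,\kappa)$. For rotating waves, Eqs. (1) and (2) are equivalent to

$$\mathcal WU+U^3=0.\tag{7}$$

Bounded solutions are smooth by elliptic regularity. The angular mean $T(r)$ of $U$ is also its time average, so it is the stationary part of the wave. Where the phase of the first harmonic increases with $r$, its crests move inward.

Put $\rho=r/L$ and $\Delta_1=\partial_\rho^2+\rho^{-1}\partial_\rho-\rho^{-2}$. The oscillating part will be described by

$$d\,\Delta_1A+(\mu-i\Omega z-3|A|^2)A=0,\qquad A(0)=A'(1)=0,\quad A(1)>0,\tag{8}$$

with $\Omega$ real. Let $\nu_1$ be the lowest eigenvalue of $-\Delta_1$ with $A'(1)=0$, and let $\mu_1=\nu_1\operatorname{Re}(\bar zd)/\operatorname{Re}z$. Spiral solutions of equations of this type are known.$^{[11-13]}$ We need the following properties, which are proved at the end of the section.

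**Lemma.** *There are $\mu_2>\mu_1$ and a smooth family of solutions $(A_\mu,\Omega_\mu)$ of Eq. (8), $\mu_1<\mu<\mu_2$, with $A_\mu\to0$ as $\mu\downarrow\mu_1$, such that:*

*(a) the linearization in $(A,\Omega)$, with the phase condition $\operatorname{Im}A(1)=0$, has trivial kernel;*

*(b) $|A_\mu|$ and $\arg A_\mu$ have positive $\rho$-derivatives on $(0,1)$, and $|A_\mu|$ increases strictly with $\mu$.*

*Moreover, for any $M$, if $\arg d$ and $\arg z$ are small enough, one can take $\mu_2>M|d|$, and for $\mu\le M|d|$,*

$$2\mu-30|d|/\rho^2\le6|A_\mu|^2\le2\mu^2\rho^2/|d|.\tag{9}$$

The antispiral creates the potential well $V=6|A_\mu|^2$. Consider $-D\partial_\rho^2+V$ on $(0,1)$ with a Neumann condition at $1$. Let $\sigma_N(\mu)<\sigma_D(\mu)$ be its lowest eigenvalues with a Neumann and a Dirichlet condition at $0$, respectively. The envelope of the core will solve

$$DB''=(V-\sigma)B,\qquad B'(1)=0,\qquad DB'(0)=\frac{3}{4\pi}B(0)^3.\tag{10}$$

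For $\sigma_N<\sigma<\sigma_D$ this problem has a unique positive solution. To see this, let $Y$ solve the differential equation with $Y(1)=1$ and $Y'(1)=0$. Since $\sigma<\sigma_D$, Sturm comparison gives $Y>0$ on $[0,1]$. Testing against the Neumann ground state $Y_N>0$ gives

$$DY'(0)Y_N(0)=(\sigma-\sigma_N)\int_0^1YY_N\,d\rho>0.$$

Hence

$$B=b\,\frac{Y}{Y(0)},\qquad b=\left(\frac{4\pi D\,Y'(0)}{3\,Y(0)}\right)^{1/2}.\tag{11}$$

**Theorem.** *Fix a Turing–Hopf point, assume Eq. (5) with $\mu_1<\mu<\mu_2$, and let $L$ be large.*

*(i) There is a pure antispiral $U^a$ containing only odd harmonics. It has $T=0$ and satisfies, uniformly on the disk,*

$$U-T=\frac2L\operatorname{Re}\big(A_\mu(\rho)e^{i\vartheta}\big)+o(L^{-1}),\qquad\omega=\omega_L+\frac{\Omega_\mu+o(1)}{L^2}.\tag{12}$$

*The phase of its first harmonic increases with $\rho$ on any fixed compact subinterval of $(0,1)$.*

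*(ii) If $\sigma_N<\sigma<\sigma_D$, there are also two dual-mode antispirals. They satisfy Eq. (12) and the same phase property, and uniformly in $r$,*

$$T(r)=\pm\sqrt{\frac{k_c}{2L\ln L}}\,\Big[B(\rho)J_0(k_cr)+o\big((1+r)^{-1/2}\big)\Big].\tag{13}$$

*(iii) If $\sigma<\sigma_N$, there is $\eta>0$, independent of $L$, such that every rotating wave with $|\omega-\omega_0|\le\eta$, $\sup|U|\le\eta$ and $\sup|U-T-U^a|\le\eta/L$ has $T=0$.*

*(iv) For each fixed even $m\ge0$, the linearization about $U^a$ has a Floquet mode whose leading part is a Turing mode with angular dependence $e^{-im\varphi}$. Its exponent satisfies $L^2\lambda_m\to(\sigma-\sigma_N)/z_T$.*

The theorem describes the transition under feedback as follows. By part (b) of the lemma, $\sigma_N$ and $\sigma_D$ increase strictly with $\mu$, and $\sigma_N\to0$ as $\mu\downarrow\mu_1$. Fix $0<\sigma<\sup\sigma_N$. Define $\mu_N$ by $\sigma_N(\mu_N)=\sigma$, and $\mu_D$ by $\sigma_D(\mu_D)=\sigma$, taking $\mu_D=\mu_1$ if there is no root. Then dual-mode antispirals exist throughout the nonempty window

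$$\mu_D<\mu<\mu_N.$$

As the feedback raises $\mu$ to $\mu_N$, the core coefficient $b$ tends to zero. Above $\mu_N$ there is no nearby dual-mode rotating wave. Below it, the pure antispiral is unstable to core modes of every even order, including the twofold and sixfold symmetries of stripes and hexagons. For family (A), Eq. (6) converts these thresholds into gains at any delay.

For small twist, Eq. (9) quantifies the confinement. If $\sigma<2\mu$, set

$$\rho_0=\sqrt{\frac{60|d|}{2\mu-\sigma}},\qquad\gamma=\sqrt{\frac{2\mu-\sigma}{2D}}.$$

For $\rho\ge\rho_0$ we have $B''\ge\gamma^2B$, and comparison with $\cosh\gamma(1-\rho)$ gives

$$B(\rho)\le2B(\rho_0)e^{-\gamma(\rho-\rho_0)}.$$

A Gaussian trial function and the upper bound in Eq. (9) give $\sigma_N\le\mu\sqrt{2D/|d|}$. In both families,

$$2D=8D_u\frac{D_v-D_u}{D_v+D_u}\le D_u+D_v,$$

and $|d|/(D_u+D_v)\to1$ as the twist vanishes. The window therefore contains values $\sigma<3\mu/2$. For these, $\rho_0$ and $1/\gamma$ are $O(\sqrt{|d|/\mu})$, so the core can occupy an arbitrarily small fraction of the disk.

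**Proof of the theorem.** We use a standard consequence of Leray–Schauder degree:

> Let $K_L$ and $K$ be continuous compact maps, with $K_L\to K$ uniformly near a fixed point $x$ of $K$. If $K$ is $C^1$ and $I-K'(x)$ is injective, then for large $L$ the maps $K_L$ have fixed points $x_L\to x$.

Below, $C$ is independent of $L$, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of square-integrable functions on the disk, $\Lambda=\ln L$, and $\langle j\rangle=1+|j|$.

*Step 1: coordinates.* Let $0=x_0<x_1<\cdots$ be the zeros of $J_1$, with $k_cL=x_l$. The normalized radial Neumann eigenfunctions are

$$e_j=\frac{J_0(k_jr)}{\sqrt\pi\,L\,|J_0(k_jL)|},\qquad k_j=\frac{x_{l+j}}L,\qquad j\ge-l.$$

The large-argument expansion of Bessel functions gives $L|k_j-k_c|\asymp|j|$ and $|J_0(x_n)|\asymp(1+x_n)^{-1/2}$. Consequently

$$|e_j|\le C(Lr)^{-1/2},\qquad|e_j|\le C\langle j\rangle^{1/2}\big(L(1+r)\big)^{-1/2}.\tag{14}$$

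For fixed $j$ it also gives

$$L(k_j-k_c)\to\pi j,\qquad e_j=(\pi Lr)^{-1/2}\big[\cos(k_jr-\tfrac\pi4)+O(1/r)\big]\quad(r\ge1).\tag{15}$$

Since $k_*=k_c+O(L^{-2})$, Eq. (4) yields

$$L^2W(0,k_j^2)=E_j-1-\sigma_L,\qquad \sigma_L\to\sigma,\quad E_j\asymp\langle j\rangle^2,\quad E_j\to1+D\pi^2j^2.\tag{16}$$

For $j<-l$ we set $e_j=0$ and $1/E_j=0$.

Write $\omega=\omega_L+\Omega/L^2$ and $U=H+T+w$, where

$$H=\frac2L\operatorname{Re}\big(A(\rho)e^{i\vartheta}\big),\qquad T=\Lambda^{-1/2}\sum_jc_je_j,$$

and $w$ contains the harmonics $|n|\ge2$. Let $\mathcal A$ be the domain of $(-\Delta_1)^{7/8}$ in $L^2(\rho\,d\rho)$. It embeds compactly in $C[0,1]$ and continuously in $C^1[\rho_1,1]$ for each $\rho_1>0$. Its norm also controls $A/\rho$ in $L^2(\rho\,d\rho)$. Let $\mathcal C$ be the real sequences on $\mathbb Z$ with norm $\sum\langle j\rangle^{3/4}|c_j|$.

For $(A,\Omega,c)$ in a bounded subset of $\mathcal A\times\mathbb R\times\mathcal C$, Eq. (14) gives

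$$|H|\le C/L,\qquad|T|\le C\big(L\Lambda(1+r)\big)^{-1/2},\qquad\|H\|+\|T\|\le C.\tag{17}$$

The estimates in Steps 2–4 are uniform on such sets.

*Step 2: higher harmonics.* We have $W(in\omega,\kappa)=in\omega+D_u\kappa+O(1)$. Condition 2 and compactness therefore give

$$|W(in\omega,\kappa)|\ge C^{-1}(1+|n|+\kappa),\qquad|n|\ge2,\tag{18}$$

for $\omega$ near $\omega_0$. Also $\sup|w|\le C\|(1-\nabla^2)w\|$ uniformly in $L\ge1$. This is Sobolev's inequality, together with the fact that the Neumann Laplacian bounds the Hessian in mean square on a convex domain.

Let $\Pi$ project onto $|n|\ge2$. We must solve $w=-\mathcal W^{-1}\Pi(H+T+w)^3$. At $w=0$ the forcing is $\Pi(H^3+3H^2T)$, whose norm is at most $CL^{-2}$. On a ball of radius $O(L^{-2})$ in the norm $\|(1-\nabla^2)w\|$, the right side has Lipschitz constant $O(L^{-1})$ by Eq. (17). The contraction principle gives a solution, continuous in $(A,\Omega,c)$, with

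$$\|w\|+\sup|w|\le CL^{-2},\qquad\|U^3-(H+T)^3\|\le CL^{-3}.\tag{19}$$

*Step 3: the first harmonic.* For an eigenvalue $\nu$ of $-\Delta_1$,

$$L^2W(i\omega,\nu/L^2)=L^2W(i\omega,0)+\nu\,d_L(\nu/L^2),\qquad d_L(\kappa)=D_u-\frac{\varepsilon D_v}{Q(i\omega,0)Q(i\omega,\kappa)}.$$

At the Turing–Hopf point, $d_L(\kappa)$ equals $W(i\omega_0,\kappa)/\kappa\ne0$, with limits $d$ at zero and $D_u$ at infinity. Thus $|d_L|\ge C^{-1}$ for large $L$. Let $G_L$ be the multiplier $1/(\nu\,d_L(\nu/L^2))$. It is compact from $L^2(\rho\,d\rho)$ to $\mathcal A$. It converges in norm to $(-d\Delta_1)^{-1}$, because

$$\sup_{\nu\ge\nu_1}\nu^{-1/8}\big|d_L(\nu/L^2)^{-1}-d^{-1}\big|\to0.$$

By Eq. (19), the first harmonic of Eq. (7) reads

$$A=-G_L\big[L^2W(i\omega,0)A+3|A|^2A+3L^2T^2A+O(L^{-1})\big],\tag{20}$$

with the error measured in $L^2(\rho\,d\rho)$. Here $L^2W(i\omega,0)\to-\mu+i\Omega z$. By Eq. (17), $L^2T^2\le C/(\Lambda\rho)$, so the third term has norm $O(1/\Lambda)$. Hence Eq. (20) converges to the fixed-point form of Eq. (8). We append the phase condition as $\Omega=\Omega-\operatorname{Im}A(1)$.

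*Step 4: the stationary part.* The angular mean of $(H+T)^3$ is $T^3+6L^{-2}|A|^2T$. By Eqs. (16) and (19), the mean of Eq. (7) reads

$$c_j=\frac1{E_j}\Big[(1+\sigma_L)c_j-\sum_{j'}P_{jj'}c_{j'}-\sum_{j_1,j_2,j_3}N_{jj_1j_2j_3}c_{j_1}c_{j_2}c_{j_3}+O(\Lambda^{1/2}/L)\Big].\tag{21}$$

The error is uniform in $j$, and

$$P_{jj'}=(6|A|^2e_{j'},e_j),\qquad N_{jj_1j_2j_3}=\frac{L^2}\Lambda\int_0^Le_je_{j_1}e_{j_2}e_{j_3}\,2\pi r\,dr.$$

Clearly $|P_{jj'}|\le C$. Applying the first bound of Eq. (14) to $e_j$ and the second to the other factors gives

$$|N_{jj_1j_2j_3}|\le C\big(\langle j_1\rangle\langle j_2\rangle\langle j_3\rangle\big)^{1/2}.$$

Now fix the indices. Equation (15) and the Riemann–Lebesgue lemma give

$$P_{jj'}\to\int_0^16|A|^2\cos\big(\pi(j-j')\rho\big)\,d\rho.\tag{22}$$

This is uniform in $A$ by the compact embedding. In $N$, replacing each wave number by $k_c$ changes the cosines by $O(r/L)$. That change, the $O(1/r)$ errors and the interval $r<1$ each contribute $O(1/\Lambda)$. Therefore

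$$N_{jj_1j_2j_3}=\frac2{\pi\Lambda}\int_1^L\cos^4(k_cr-\tfrac\pi4)\,\frac{dr}r+O(1/\Lambda)\to\frac3{4\pi}.$$

The bracket in Eq. (21) is bounded uniformly in $j$, and $\langle j\rangle^{3/4}/E_j\le C\langle j\rangle^{-5/4}$ is summable. Moreover, bounded subsets of $\mathcal C$ have uniformly small tails in the weight $\langle j\rangle^{1/2}$. It follows that the right side of Eq. (21) is compact and that the entrywise limits imply uniform convergence in $\mathcal C$.

In terms of the 2-periodic function $\mathcal B(X)=\sum c_je^{i\pi jX}$, the limit equation is

$$-D\mathcal B''+\big(6|A(|X|)|^2-\sigma\big)\mathcal B+\frac3{2\pi}\mathcal B(0)^3\,\delta(X)=0,\qquad-1\le X\le1.\tag{23}$$

*Step 5: proof of (i) and (ii).* If $c=0$, then $w$ and $U^3$ have only odd harmonics, so the mean equation holds automatically. Part (a) of the lemma and the degree principle, applied to $(A,\Omega)$, give $U^a$. Convergence in $\mathcal A$, Eq. (19) and part (b) give Eq. (12) and the phase property.

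Now let $\sigma_N<\sigma<\sigma_D$. The even extension of $B$ solves Eq. (23) with $A=A_\mu$. Its Fourier coefficients are $O(j^{-2})$, so they belong to $\mathcal C$. The limit system is triangular, since Eq. (8) does not contain $c$. It is thus enough to show that the linearization of Eq. (23) has no nonzero solution $h$ with real Fourier coefficients.

The real part of $h$ is even. On $(0,1)$ it is a multiple of $Y$, and it satisfies $Dh'(0)=9b^2h(0)/(4\pi)$. But $DY'(0)=3b^2Y(0)/(4\pi)$, so the real part vanishes. The imaginary part is odd, and hence zero at $0$ and $1$. The lowest eigenvalue with these two Dirichlet conditions exceeds $\sigma_D>\sigma$, so it vanishes too.

The degree principle now gives a solution of Eq. (7) whose coordinates $(A,\Omega,c)$ converge to this limit. For fixed $j$, the Bessel expansion gives, uniformly in $r$,

$$\sqrt{2L/k_c}\;e_j=\cos(\pi j\rho)J_0(k_cr)-\sin(\pi j\rho)J_1(k_cr)+o\big((1+r)^{-1/2}\big).$$

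The limiting coefficients are even in $j$, so the sine terms cancel. Equation (14) controls the tails, and Eq. (13) follows. The symmetry $U(r,\vartheta)\mapsto-U(r,\vartheta+\pi)$ gives the other sign.

*Step 6: proof of (iii).* Put $Z=U-T=Z_o+Z_e$, separating odd and even harmonics. Both parts are bounded by $C/L$. The nonzero even harmonics of $U^3$ come from

$$3T^2Z_e+3TZ^2+3Z_o^2Z_e+Z_e^3.$$

Equation (18) gives $\|Z_e\|\le C(\eta^2+L^{-2})\|Z_e\|+CL^{-2}\|T\|$. For small $\eta$, therefore, $\|Z_e\|\le CL^{-2}\|T\|$. Testing Eq. (7) against $T$ gives

$$0=(\mathcal WT,T)+\int T^4+3\int T^2Z^2+\int T\,(3Z_o^2Z_e+Z_e^3).$$

The last term is $O(L^{-4})\|T\|^2$, and the angular mean of $3L^2Z^2$ is $V+O(\eta)+o(1)$.

By Eq. (16), the coefficients of a normalized radial ground state of $L^2\mathcal W+V$ satisfy $\sum\langle j\rangle^2c_j^2\le C$. Their tails are uniformly small, so Eq. (22) shows that its eigenvalue tends to the lowest periodic eigenvalue of $-D\partial_X^2+V(|X|)-\sigma$. That eigenvalue is simple, has an even eigenfunction, and equals $\sigma_N-\sigma$. Thus

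$$0\ge\big(\sigma_N-\sigma-C\eta-o(1)\big)\|T\|^2,$$

which forces $T=0$ when $\eta$ is small.

*Step 7: proof of (iv).* Seek a perturbation $e^{\lambda t-im\varphi}\sum_{n\text{ even}}q_n(r)e^{in\vartheta}$ with $\lambda=\Gamma/L^2$ and $\Gamma$ bounded. This class is invariant because $(U^a)^2$ has only even harmonics. Equation (18) remains true with $in\omega$ replaced by $\lambda+in\omega$. Eliminating the components $n\ne0$, which are $O(L^{-2})\|q_0\|$, leaves

$$\big[L^2W(\Gamma/L^2,-\nabla^2)+V+o(1)\big]\,q_0e^{-im\varphi}=0,$$

with the error measured in operator norm.

The zeros of $J_m'$ are $(n+\frac m2-\frac34)\pi+O(1/n)$, and $x_n=(n+\frac14)\pi+O(1/n)$. For even $m$, the Neumann modes of order $m$ can therefore be labelled and signed so that Eqs. (15), (16) and (22) hold. Also $L^2[W(\Gamma/L^2,k_j^2)-W(0,k_j^2)]$ is uniformly bounded and tends to $z_T\Gamma$ for fixed $j$.

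As in Step 4, the fixed-point form converges in the complexified space $\mathcal C$ to that of the periodic problem

$$\big(-D\partial_X^2+V(|X|)-\sigma+z_T\Gamma\big)h=0.$$

Its eigenvalue $\Gamma=(\sigma-\sigma_N)/z_T$ is algebraically simple. After adding a linear normalization of $h$, the degree principle gives the required mode. ∎

**Proof of the lemma.** Put $A=\sqrt s\,\Phi$, $\xi=3s/d$ and $\chi=(\mu-i\Omega z)/d$. Equation (8) becomes

$$\Delta_1\Phi+(\chi-\xi|\Phi|^2)\Phi=0,\qquad\Phi(1)=1,\quad\Phi'(1)=0.\tag{24}$$

For $\Phi/\rho$ this is a regular radial Robin problem on the unit ball of $\mathbb R^4$. We use $C^{2,\alpha}$ norms and maximum principles there.

First take $\xi\ge0$. For $\xi=0$ choose the first eigenfunction, with $\chi=\nu_1$. For $\xi>0$, the function $f=\sqrt\xi\,\Phi$ should solve $\Delta_1f+(\chi-f^2)f=0$. When $\chi>\nu_1$, a small multiple of the first eigenfunction is a subsolution, and $\chi\rho/\sqrt{1+\chi\rho^2}$ is a strict supersolution. Hence there is a positive solution with $f/\rho<\chi$ on $[0,1]$. It is unique because $\chi-f^2$ decreases with $f$.

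The operator $\mathcal L_-=-\Delta_1-\chi+\xi\Phi^2$ has ground state $\Phi$ with eigenvalue zero. For $\xi>0$, the operator $\mathcal L_+=\mathcal L_-+2\xi\Phi^2$ therefore has a positive inverse. So $f$ is smooth in $\chi$, and $\partial_\chi f/\rho=(\mathcal L_+^{-1}f)/\rho>0$ on $[0,1]$.

The function $S=\Phi'/\Phi$ satisfies

$$S''+(2S+\rho^{-1})S'-(\rho^{-2}+2\xi\Phi^2)S=-2\rho^{-3},\qquad S(0+)=\infty,\quad S(1)=0.$$

It cannot have a nonpositive interior minimum, so $S>0$ on $(0,1)$. If $S'(1)=0$, then $S''(1)=-2$, contradicting positivity. Thus $\Phi'>0$ on $[0,1)$ and $\Phi''(1)<0$.

Testing the equation for $f$ on $(0,a)$ against $J_1(x_1\rho/a)$, and using monotonicity, gives $f(a)^2>\chi-x_1^2/a^2$. Hence $\xi=f(1)^2$ increases from $0$ to $\infty$ as $\chi$ increases from $\nu_1$. Since $x_1^2<15$, the two bounds on $f$ give Eq. (9), with strict margins, for real $d>0$.

At fixed real $\xi$, a solution $(h,\dot\chi)$ of the linearization of Eq. (24) satisfies

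$$\mathcal L_+\operatorname{Re}h=(\operatorname{Re}\dot\chi)\Phi,\qquad\mathcal L_-\operatorname{Im}h=(\operatorname{Im}\dot\chi)\Phi,\qquad h(1)=h'(1)=0.$$

Testing the second equation against $\Phi$ gives $\operatorname{Im}\dot\chi=0$, and then $h(1)=0$ gives $\operatorname{Im}h=0$. The same argument treats the first equation when $\xi=0$. When $\xi>0$ we use $(\mathcal L_+^{-1}\Phi)(1)>0$ instead. The kernel is trivial, so the implicit function theorem continues $(\Phi,\chi)$ smoothly and nondegenerately to a complex neighbourhood of $[0,\infty)$.

Along $\xi=3s/d$ we have $\mu(s)=\operatorname{Re}(\bar zd\chi)/\operatorname{Re}z$. Consider the conditions

$$\mu'(s)>0,\qquad\partial_s\big(s|\Phi|^2/\rho^2\big)>0\text{ on }[0,1],\qquad|\Phi|'>0\text{ on }[0,1),\qquad|\Phi|''(1)<0.$$

They persist under small perturbations, since $|\Phi|'(1)=0$ always. For real $d>0$ they hold at every $s\ge0$. For any $d\neq0$ they hold at $s=0$, where solvability gives

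$$\mu'(0)=3\int_0^1\Phi^4\rho\,d\rho\Big/\int_0^1\Phi^2\rho\,d\rho.$$

They therefore hold on some interval $\mu_1<\mu<\mu_2$. After scaling to $|d|=1$, compactness shows that they and Eq. (9) hold up to any prescribed $M$ when $\arg d$ and $\arg z$ are small.

By nondegeneracy of Eq. (24), a kernel element in (a) must be tangent to this curve with $\dot\mu=0$. Since $\mu'(s)>0$, it vanishes. Finally, $\theta=\arg\Phi$ satisfies

$$(\rho|\Phi|^2\theta')'=\rho|\Phi|^2\big(\operatorname{Im}\xi\,|\Phi|^2-\operatorname{Im}\chi\big).$$

The last factor decreases strictly, because $\operatorname{Im}\xi<0$. Since $\rho|\Phi|^2\theta'$ vanishes at both ends, it is positive between them. This completes (b). ∎

## 4. Conclusions

We have proved that the delayed FitzHugh–Nagumo model has exact dual-mode antispirals near a Turing–Hopf point, without expanding the delay. The antispiral provides a potential well for the Turing mode, and the feedback sets the depth of the well. The lowest Neumann eigenvalue gives the threshold at which the core disappears, and the same threshold holds for core modes of every even angular order. The core amplitude is of order $(L\ln L)^{-1/2}$, with the coefficient given by Eqs. (11) and (13), whereas the oscillation amplitude is of order $L^{-1}$.

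The results are asymptotic in $L$ and do not cover the particular parameter values simulated in Ref. [9]. They hold near the onset of the antispiral for every twist, and on any prescribed range of $\mu/|d|$ above onset for small twist. In both regimes the arms are weakly curved, although the construction applies to any other nondegenerate solution of Eq. (8). The dynamical stability of these waves, and the nonlinear construction of striped and hexagonal cores, remain open.
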